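# Differences versus multiple sums: a proof of a conjecture of Ruzsa

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ruzsa conjectured that for every $k\ge2$ there are finite sets $A\subset\mathbb Z$ with $|kA|>|A-A|^{k/2}$. We prove this, with exponent $k/2+0.066$. The excess over $k/2$ is optimal up to a constant factor. The proof places randomly thinned simplices, as used by Cutler, Pebody and Sarkar, on the edges of a complete graph. We also improve the known bounds in two companion problems. We replace the tower-type bound in the Haight–Ruzsa theorem by $k^{O(k)}$, and we show that the Gyarmati–Hennecart–Ruzsa exponent lies between $1.2135$ and $29/22$.

## 1. Introduction

Write $kA=A+\dots+A$ for the $k$-fold sumset. Logarithms are natural. Ruzsa [R16] studied the exponents

$$\beta_k=\inf_A\frac{\log|A-A|}{\log|kA|},\qquad \alpha_k=\inf_A\frac{\log|kA|}{\log|A-A|},$$

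where $A$ ranges over finite subsets of $\mathbb Z$ with $|A|\ge2$. These definitions agree with his by [R16, §§2, 6]. Kravitz [K] recently raised again the problem of estimating exponents of this kind.

### 1.1 Ruzsa's conjecture

Ruzsa [R16, §6] proved

$$\frac2k-\frac1{k^2}\le\beta_k\le\frac2k. \tag{1}$$

The upper bound comes from generic sets. He conjectured that $\beta_k<2/k$ always holds, and noted that only the case $k=2$ was known. He singled out the question of whether $|4A|\le|A-A|^2$ for all $A$.

Two recent results are related but do not address the conjecture. Kravitz [K] determined when $|sA-tA|\le|uA-vA|$ holds for all $A$. Lin and Li [LL] proved that the exponent $2$ in $|A+A|/|A|\le(|A-A|/|A|)^2$ is optimal. I know of no earlier improvement of (1) for any $k\ge3$.

**Theorem 1.** *Let $c=0.264$. For every $k\ge2$,*

$$\beta_k\le\frac2k-\frac{c}{k(k-1+c)}.$$

*Thus Ruzsa's conjecture is true, and together with (1) this gives*

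$$\frac{0.264}{k^2}<\frac2k-\beta_k\le\frac1{k^2}.$$

*There are arbitrarily large $A\subset\mathbb Z$ with $|kA|>|A-A|^{k/2+0.066}$. There are also arbitrarily large $A\subset\mathbb Z$ with $|4A|>|A-A|^{2.084}$.*

The construction also settles the version with arbitrary signs. For $k=2$ it improves the best exponent I know of, which is about $1.0306$ and is due to Penman and Wells [PW].

**Corollary 2.**

(a) *Let $s,t\ge0$ be integers. The inequality $|sA-tA|\le|A-A|^{(s+t)/2}$ holds for all finite nonempty $A\subset\mathbb Z$ if and only if $s=t$.*

(b) *There are arbitrarily large $A\subset\mathbb Z$ with $|A+A|>|A-A|^{1.1759}$.*

### 1.2 The opposite direction

Building on Haight [H], Ruzsa [R16] proved $1-2^{-k}\le\alpha_k<1$. His upper bound has the form $1-1/\mathrm{tower}(k)$, and Kravitz's generalisation [K] uses the same recursion. In a continuous analogue, Lian, Wang and Xue [LWX] constructed simplices whose lattice covering radius is at least $k$ times that of their difference body. Their simplices have dimension $2^{\Theta(k^2)}$.

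**Theorem 3.** *As $k\to\infty$, we have $1-\alpha_k\ge k^{-(3+o(1))k}$. Hence*

$$\log\frac1{1-\alpha_k}=k^{1+o(1)}.$$

### 1.3 Two different sets

Fix $K>1$. Let $\theta$ be the supremum of those $\tau$ for which there are finite $A,B\subset\mathbb Z$, with $|A|$ arbitrarily large, such that

$$|A+B|\le K|A|,\qquad |A-B|\ge|A+B|^{\tau}.$$

Gyarmati, Hennecart and Ruzsa [GHR] proved $1.14465\le\theta\le4/3$. The lower bound was raised to $1.1584$ by AlphaEvolve [N], to $1.173050$ by Gerbicz [G], and to $1.173077$ by Zheng [Z]. I also recall unrefereed computational claims of about $1.19$. I know of no improvement of the upper bound.

Let $\kappa$ be the least exponent such that $|A-B|\le|A+B|^\kappa$ for all finite $A,B\subset\mathbb Z$. Ruzsa showed that $\kappa\le3/2$ (see [GHR]).

**Theorem 4.** *For every $K>1$ we have $\theta=2-1/\kappa$. Moreover $\kappa\le22/15$. Consequently*

$$1.2135<2-\frac{\log2}{\log(1+\sqrt2)}\le\theta\le\frac{29}{22}<\frac43 .$$

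Theorem 1 settles Ruzsa's conjecture in full. Theorems 3 and 4 improve the known bounds but do not determine $\alpha_k$ or $\theta$.

### 1.4 Tools

We use the following published results.

* **Hennecart–Robert–Yudin** [HRY]. There are arbitrarily large finite sets $B\subset\mathbb Z$ along which
$$\frac{\log|B+B|}{\log|B-B|}\to a_0:=\frac{\log2}{\log(1+\sqrt2)}=0.78643\ldots \tag{2}$$
* **Plünnecke–Ruzsa** (see [TV]). If $|A+B|\le K|A|$, then $|iB-jB|\le K^{i+j}|A|$ for all $i,j\ge0$.
* **Kaimanovich–Vershik** [KV]. For independent finitely supported random integers $U,V,W$, Shannon entropy satisfies
$$H(U+V+W)+H(U)\le H(U+V)+H(U+W). \tag{3}$$

We may construct examples in $\mathbb Z^d$ instead of $\mathbb Z$. Indeed, for a large integer $R$, the homomorphism $x\mapsto\sum_i x_iR^{i-1}$ is injective on any prescribed finite set.

## 2. Thinning a simplex

Cutler, Pebody and Sarkar [CPS], extending a method of Ruzsa [R92], pass to a random subset of a high-dimensional weighted product. The density is chosen so that one linear form is essentially injective on the subset, while another still has a polynomially smaller image. For simplices they obtain the exponent $1.7354$.

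The following lemma is a two-set form of their result. We include a short proof that needs no computer search.

**Lemma 5.** *Let $c=0.264$. For arbitrarily large $N$ there are $n$ and $P,Q\subset\mathbb Z^n$ with*

$$|P|,|Q|\le N,\qquad |P+Q|\ge\tfrac12N^2,\qquad |P-Q|\le N^{2-c}.$$

*Proof.* Let $X,Y$ be independent, each taking the value $j\ge0$ with probability $\frac{15}{16}16^{-j}$. Then

$$\mathbb EX=\tfrac1{15},\qquad \mathbb P(X-Y=j)=\tfrac{15}{17}16^{-|j|},\qquad \mathbb E|X-Y|=\tfrac{32}{255}.$$

Therefore

$$h:=H(X-Y)=\log\tfrac{17}{15}+\tfrac{32}{255}\log16=0.473095\ldots$$

Also $H(X)\ge h/2$, since $H(X-Y)\le H(X)+H(Y)$.

Put $g(u)=(1+u)\log(1+u)-u\log u$ and $\rho=0.2365$. Then $2\rho<h$, and

$$g(2/15)=0.410505\ldots<0.410564=(2-c)\rho .$$

Fix $h'$ with $2\rho<h'<h$, and fix $m>1/15$ with $g(2m)<(2-c)\rho$.

Let $n$ be large and $N=\lfloor e^{\rho n}\rfloor$. Choose $x_1,\dots,x_N,y_1,\dots,y_N\in\mathbb Z_{\ge0}^n$, with all coordinates independent and distributed as $X$. Call a pair $(i,j)$ *good* if $\|x_i\|_1,\|y_j\|_1\le mn$ and

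$$x_i-y_j\ne x_{i'}-y_{j'}\quad\text{for all }(i',j')\ne(i,j).$$

Let $p$ and $r$ be the probability mass functions of $x_1$ and $x_1-y_1$. Fix $(i,j)$. By the law of large numbers, with probability $1-o(1)$,

$$\|x_i\|_1,\|y_j\|_1\le mn,\qquad p(x_i),p(y_j)\le e^{-h'n/2},\qquad r(x_i-y_j)\le e^{-h'n}.$$

Condition on such values of $x_i$ and $y_j$. The probability of a collision with some $i'\ne i$, $j'\ne j$ is at most $N^2e^{-h'n}=o(1)$. A collision in which exactly one index changes requires $x_{i'}=x_i$ or $y_{j'}=y_j$. This has probability at most $2Ne^{-h'n/2}=o(1)$.

So the expected number of good pairs is $(1-o(1))N^2$. Fix an outcome with at least $N^2/2$ good pairs, and set

$$P=\{x_i:\|x_i\|_1\le mn\},\qquad Q=\{-y_j:\|y_j\|_1\le mn\}.$$

The good pairs give distinct elements of $P+Q$.

Every $z\in P-Q$ is a nonnegative vector with $\|z\|_1\le un$, where $u=2m$. Under the product of $n$ geometric distributions of mean $u$, it has mass

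$$(1+u)^{-n}\Big(\frac u{1+u}\Big)^{\|z\|_1}\ge e^{-ng(u)}.$$

Hence $|P-Q|\le e^{ng(2m)}\le N^{2-c}$ for large $n$. ∎

## 3. Proof of Ruzsa's conjecture

Lemma 5 controls sums of only two elements. To handle $k$ summands, we take a union of $k$ product sets and give each pair of them its own copy of $(P,Q)$. When one element is taken from each piece, no coordinate receives more than two nonzero summands.

The difference of two distinct pieces saves a factor $N^c$ in the block they share. A private interval in each piece gives the same saving when a piece is subtracted from itself. Intervals play a comparable balancing role in [CPS] and [LL].

**Proof of Theorem 1.** Take $N,n,P,Q$ from Lemma 5. Put $M=\lceil N^c\rceil\le2N^c$ and $I=\{0,\dots,M-1\}$. Work in

$$\Gamma=\Big(\prod_{1\le i<j\le k}\mathbb Z^n\Big)\times\mathbb Z^k,$$

which has one factor for each edge and each vertex of the complete graph on $\{1,\dots,k\}$.

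For a vertex $v$, let $A_v\subset\Gamma$ be the Cartesian product with the following factors.

* At the edge $ij$, where $i<j$, the factor is $P$ if $v=i$, is $Q$ if $v=j$, and is $\{0\}$ otherwise.
* At the vertex $w$, the factor is $I$ if $w=v$, and is $\{0\}$ otherwise.

Let $A=A_1\cup\dots\cup A_k$.

*Sums.* The set $kA$ contains

$$A_1+\dots+A_k=(P+Q)^{\binom k2}\times I^k.$$

Hence

$$|kA|\ge2^{-\binom k2}N^{k(k-1+c)}. \tag{4}$$

*Differences of distinct pieces.* Let $v<w$. The product set $A_v-A_w$ has the factor $P-Q$ at the edge $vw$. At each of the other $2(k-2)$ edges meeting $\{v,w\}$, its factor is $\pm P$ or $\pm Q$. At the vertices $v$ and $w$ its factors are $I$ and $-I$. All other factors are $\{0\}$. So

$$|A_w-A_v|=|A_v-A_w|\le N^{2-c}\,N^{2(k-2)}\,M^2\le4N^{2k-2+c}.$$

*Differences within a piece.* The set $A_v-A_v$ has $k-1$ edge factors of size at most $N^2$ and the vertex factor $I-I$. All other factors are $\{0\}$. So

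$$|A_v-A_v|\le N^{2(k-1)}\cdot2M\le4N^{2k-2+c}.$$

Summing over all ordered pairs of pieces gives

$$|A-A|\le4k^2N^{2k-2+c}. \tag{5}$$

Let $N\to\infty$ with $k$ fixed. By (4) and (5),

$$\beta_k\le\frac{2k-2+c}{k(k-1+c)}=\frac2k-\frac c{k(k-1+c)}.$$

The reciprocal of this bound is

$$\frac k2+\frac{kc}{2(2k-2+c)}>\frac k2+\frac c4=\frac k2+0.066.$$

For $k=4$ the reciprocal equals $13.056/6.264>2.084$. ∎

**Proof of Corollary 2.** (a) If $s=t$, then $sA-tA=s(A-A)$ and the inequality is trivial. Otherwise we may assume $s>t$. An interval is a counterexample for $(s,t)=(1,0)$, so let $s\ge2$.

Take the set $A$ above with $k=s$. It has $|A|\le2sN^{s-1+c}$. Add $t$ new coordinates to $\Gamma$, and let $J_l$ be an interval of $N^{s-1}$ points on the $l$-th new axis. Put $A'=A\cup J_1\cup\dots\cup J_t$. With implied constants depending only on $s$ and $t$, (4) and (5) give

$$|A'-A'|\ll N^{2s-2+c},$$

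$$|sA'-tA'|\ge|sA-J_1-\dots-J_t|\gg N^{(s+t)(s-1)+sc}.$$

Therefore $|sA'-tA'|\big/|A'-A'|^{(s+t)/2}\gg N^{(s-t)c/2}$, which tends to infinity.

(b) Take $B$ from (2). Put $D=|B-B|$, $S=|B+B|$, $M=\lceil D/S\rceil$ and $I=\{0,\dots,M-1\}$. Let

$$A=(B\times I\times\{0\})\cup((-B)\times\{0\}\times I).$$

Then $|A+A|\ge DM^2\ge D^3/S^2$, while $|A-A|\le2SM^2+4DM\le16D^2/S$. The ratio of the logarithms of these two bounds tends to $(3-2a_0)/(2-a_0)>1.1759$. ∎

## 4. Many differences and few multiple sums

As in [H, R16], we take $A=\{\varphi(x),\varphi(x)+x\}$ in a product of prime fields, and force every element of $kA$ to have a zero coordinate. In Ruzsa's construction, each new layer of coordinates enumerates configurations in the whole group built so far, which produces a tower. Here the coordinates are indexed by a forest, and each node reads only one more bit than its parent.

**Proof of Theorem 3.** Let $k$ be large and put $b=\lceil5k\log k\rceil$.

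*The forest.* A *type* is a pair $(u,v)$ of nonnegative integers with $u+v\ge1$. Each node of level $\ell$ carries a list of $\ell$ types $(u_1,v_1),\dots,(u_\ell,v_\ell)$ with $\sum_r(u_r+v_r)=k$.

There are $k+1$ roots, at level $1$. They carry the one-term lists $(u,k-u)$ for $0\le u\le k$. A node of level $\ell$ has one child for each choice of

* an index $r\le\ell$,
* an ordered decomposition $(u_r,v_r)=\tau_0+\tau_1$ into two types, and
* a bit position $s\in\{0,\dots,b-1\}$.

The child's list is obtained by replacing the $r$-th type by $\tau_0$ and appending $\tau_1$.

Every level is at most $k$. The number of children of a node is

$$b\sum_r\big((u_r+1)(v_r+1)-2\big)\le b(k^2/4+k)\le bk^2.$$

So the total number $T$ of nodes satisfies

$$T\le(k+1)\sum_{j=0}^{k-1}(bk^2)^j\le(bk^2)^k=k^{(3+o(1))k}.$$

*The group.* We have $2^b\ge k^{3.4k}$. By Chebyshev's estimates, we can therefore assign distinct primes $p_\nu$ to the nodes $\nu$ so that $2kT<p_\nu<2^b$. Let

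$$G=\prod_\nu\mathbb Z/p_\nu\mathbb Z\cong\mathbb Z/q\mathbb Z,\qquad q=\prod_\nu p_\nu\le2^{bT}.$$

For $x\in G$, the *bits* of $x_\nu$ are those of its representative in $\{0,\dots,p_\nu-1\}$.

*The set.* For each node $\nu$ of level $\ell$, define a labelling $\lambda_\nu:G\to\{1,\dots,\ell\}$. At a root it is constant. If $\mu$ is the child of $\nu$ given by $(r,\tau_0,\tau_1,s)$, put

$$\lambda_\mu(x)=\begin{cases}\ell+1&\text{if }\lambda_\nu(x)=r\text{ and bit }s\text{ of }x_\nu\text{ is }1,\\ \lambda_\nu(x)&\text{otherwise.}\end{cases}$$

Define $\varphi:G\to G$ by

$$\varphi(x)_\nu=-\frac v{u+v}\,x_\nu,$$

where $(u,v)$ is the type in position $\lambda_\nu(x)$ of the list of $\nu$. The division is valid because $1\le u+v\le k<p_\nu$. Let

$$A=\{\varphi(x):x\in G\}\cup\{\varphi(x)+x:x\in G\}.$$

Clearly $A-A=G$.

*Every element of $kA$ has a zero coordinate.* Write such an element as

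$$z=\sum_{i=1}^k\big(\varphi(x^i)+\varepsilon_ix^i\big),\qquad x^i\in G,\quad\varepsilon_i\in\{0,1\}.$$

Say that a node $\nu$ *fits* if, for each $r$, the class $C_r=\{i:\lambda_\nu(x^i)=r\}$ has exactly $u_r$ indices with $\varepsilon_i=0$ and exactly $v_r$ indices with $\varepsilon_i=1$. One of the roots fits. Let $\nu$ be a fitting node of maximal level.

Suppose that $x^i_\nu$ is not constant on some class $C_r$. Then some bit position $s$ splits $C_r$ into two nonempty parts, with bit values $0$ and $1$. Let $\tau_0$ and $\tau_1$ record the numbers of zeros and ones among the $\varepsilon_i$ in these two parts. The child given by $(r,\tau_0,\tau_1,s)$ fits, contradicting maximality.

So $x^i_\nu$ has a constant value $y_r$ on each $C_r$, and

$$z_\nu=\sum_r\Big(-(u_r+v_r)\frac{v_r}{u_r+v_r}+v_r\Big)y_r=0 .$$

*Conclusion.* It follows that

$$|kA|\le q\sum_\nu\frac1{p_\nu}\le\frac q{2k}.$$

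Lift $A$ to $\tilde A\subset\{0,\dots,q-1\}$. Then $|\tilde A-\tilde A|\ge q$. Since $k\tilde A\subset[0,kq)$, we also have $|k\tilde A|\le k|kA|\le q/2$. Hence

$$1-\alpha_k\ge\frac{\log2}{\log q}\ge\frac1{bT}\ge k^{-(3+o(1))k}.$$

The second assertion follows from this and Ruzsa's bound $1-\alpha_k\le2^{-k}$. ∎

## 5. The Gyarmati–Hennecart–Ruzsa exponent

By (2), $\kappa\ge1/a_0>1$. Theorem 4 therefore follows from the next three lemmas.

The first lemma combines the construction of [GHR] with a random projection of the kind used in [R16, §5]. The projection places a Cartesian power in an interval whose length is comparable to the size of its difference set.

**Lemma 6.** $\theta\ge2-1/\kappa$.

*Proof.* Fix finite $U,V\subset\mathbb Z$ with $|U-V|>|U+V|\ge2$, and put $a=\log|U+V|/\log|U-V|$. It suffices to show that $\theta\ge2-a$.

Let $n$ be large. Put $D=|U-V|^n$ and $S=|U+V|^n=D^a$. Choose a prime $p\in[D,2D]$. Since $p$ exceeds the diameter of $U-V$, the $D$ points of $(U-V)^n$ are distinct modulo $p$.

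Let $\pi:\mathbb Z^n\to\mathbb Z/p\mathbb Z$ be a uniformly random homomorphism. The expected number of ordered pairs of these points with equal images, including diagonal pairs, is at most $D+D^2/p\le2D$. By Cauchy–Schwarz, some $\pi$ has $|\pi((U-V)^n)|\ge D/2$.

Let $U',B\subset\{0,\dots,p-1\}$ be the lifts of $\pi(U^n)$ and $\pi(V^n)$. Then

$$|U'-B|\ge D/2,\qquad |U'+B|\le2S.$$

Fix a positive integer $L$ with $(L+5)/L\le K$. Put $m=\lceil D/S\rceil\le2D/S$ and

$$A=\{-Lp,\dots,-1\}\cup\bigcup_{j=1}^m(U'+2pj).$$

Then $|A|\ge Lp$, and

$$|A+B|\le(L+1)p+2mS\le(L+5)p\le K|A|.$$

Since $U'-B\subset(-p,p)$, the sets $U'-B+2pj$ are disjoint. So $|A-B|\ge mD/2\ge D^{2-a}/2$. As $|A+B|\le2(L+5)D$, letting $n\to\infty$ proves the lemma. ∎

**Lemma 7.** $\theta\le2-1/\kappa$.

*Proof.* Put $t=1-1/\kappa\in(0,1)$. By the definition of $\kappa$, all finite $E,B\subset\mathbb Z$ satisfy

$$|E-B|\le|E+B|\,|E-B|^t. \tag{6}$$

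Suppose that $A,B$ are nonempty with $|A+B|\le K|A|$, and fix $m\ge1$. By Plünnecke–Ruzsa, $|mB|\le K^m|A|$. So for some $0\le j<m$, the set $W=jB$ satisfies

$$|W+B|\le K|A|^{1/m}|W|.$$

Plünnecke–Ruzsa also gives $|W-B|\le K^m|A|$.

For $x\in\mathbb Z$, let $A_x=A\cap(x+W)$. A difference $a-b$ lies in $A_x-B$ for every $x\in a-W$. A sum $s\in A+B$ can lie in $A_x+B$ only if $x\in s-(W+B)$. Also $|A_x-B|\le|W-B|$. Applying (6) to each $A_x$ gives

$$|W|\,|A-B|\le\sum_x|A_x-B|\le|W-B|^t\sum_x|A_x+B|\le|W-B|^t\,|W+B|\,|A+B|.$$

Since $|A|\le|A+B|$, we obtain

$$|A-B|\le K^{m+1}|A+B|^{1+t+1/m}.$$

Thus $\theta\le1+t+1/m$ for every $m$. ∎

**Lemma 8.** *All finite $A,B\subset\mathbb Z$ satisfy $|A-B|\le|A+B|^{22/15}$.*

*Proof.* Assume that $A,B$ are nonempty. Choose one representation of each difference. This gives a random pair $(X,Y)\in A\times B$ with $X-Y$ uniform on $A-B$. Put $\Delta=\log|A-B|$.

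Let $F_{i,j}$ be the entropy of a sum of $i$ copies of $X$ and $j$ copies of $Y$, with all $i+j$ summands independent. Then $F_{0,0}=0$ and $F_{1,1}\le\log|A+B|$. The array $F$ is nondecreasing in each index. By (3), it is also concave in each index.

If $Z$ is independent of $(X,Y)$, then

$$H(X+Z)+H(Y+Z)\ge H(X-Y,\,Y+Z)\ge\Delta+H(Y+Z\mid X,Y)=\Delta+H(Z).$$

This is the entropic triangle inequality for a dependent pair (compare [GMT]). It gives

$$\Delta+F_{i,j}\le F_{i+1,j}+F_{i,j+1}. \tag{7}$$

The symmetric array $f_{i,j}=\frac12(F_{i,j}+F_{j,i})$ inherits all these properties.

Use (7) at $(2,0)$, then monotonicity, symmetry and concavity:

$$\Delta+f_{2,0}-f_{2,1}\le f_{3,0}\le f_{3,2}=f_{2,3}\le3f_{2,1}-2f_{2,0}.$$

Therefore

$$\Delta+3f_{2,0}\le4f_{2,1}. \tag{8}$$

By (7) at $(1,0)$, we have $f_{2,0}\ge\Delta+f_{1,0}-f_{1,1}$. By concavity and symmetry, $f_{2,1}\le2f_{1,1}-f_{1,0}$. Substituting both into (8) gives

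$$4\Delta+7f_{1,0}\le11f_{1,1}.$$

Finally, (7) at $(0,0)$ gives $f_{1,0}\ge\Delta/2$. Hence $\frac{15}2\Delta\le11\log|A+B|$, as required. ∎
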